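\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathptmx}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Boundary-Critical Morse Functions without Dual Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give short proofs of Benedetti's Ball Theorem and of the other main theorems of his discrete Morse theory for manifolds with boundary. No dual block decomposition and no PL assumption is needed. The proofs come from three observations:
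\begin{compactenum}[\rm (1)]
\item An elementary collapse removes a half-space, which has no cohomology with compact supports.

(This yields the Ball Theorem and the relative Morse inequalities.)
\item A $(d-1)$-face paired with a $(d-2)$-face closes a cycle of the dual graph.

(This yields the knot obstructions and the enumeration theorem, whose bound drops from $2^{O(d^2)N}$ to $2^{O(d\log d)N}$.)
\item A collapse, read backwards, tells us in which order to delete the vertices of the barycentric subdivision.

(This shows that the subdivision of a constructible ball is collapsible, and even non-evasive.)
\end{compactenum}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A classical theorem of Reeb recognizes spheres by the existence of a Morse function with two critical points. In the Nineties, Forman \cite{Forman} proved the same for discrete Morse functions on triangulated closed manifolds. For manifolds with boundary the obvious analogue is false: A collapsible manifold that is not PL need not be a ball \cite{AB}.

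Benedetti \cite{B} found the right analogue by requiring all boundary faces to be critical. Such Morse functions are called \emph{boundary-critical}. A manifold with boundary is \emph{endo-collapsible} if one of them has a single critical interior face; for closed manifolds, two critical faces are allowed. The first of the seven Main Theorems of \cite{B} is the Ball Theorem.

\begin{mainthm}[Theorem \ref{thm:ball}]\label{m:ball}
An endo-collapsible $d$-manifold with non-empty boundary, PL or not, is homeomorphic to the $d$-ball.
\end{mainthm}

The proof in \cite{B} determines the homotopy types of the manifold and of its boundary, and then applies the Poincar\'e conjecture. The homology comes from relative Morse inequalities, which are proved by normalizing the Morse function and attaching dual blocks one at a time. Outside the PL setting these blocks need not be cells, so the fundamental group requires a second argument. This goes through a structure theorem that rebuilds the manifold from a tree of polytopes.

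Here all of this preparation is replaced by one line of isomorphisms in the universal cover, displayed in (\ref{eq:main}). Degree zero gives the fundamental group, and the other degrees give the homology. The device is borrowed from the theory of one-sided $h$-cobordisms; see Guilbault and Tinsley \cite[Section~4]{GT}. We do \emph{not} remove the final appeal to the Poincar\'e conjecture, which also appears in the non-PL case of Forman's theorem (cf.~\cite{Bsmooth}).

The other six Main Theorems of \cite{B} have short proofs as well. We keep their original order.

\begin{mainthm}[Theorems \ref{thm:constr} and \ref{thm:sd}]\label{m:constr}
If $B$ is a constructible manifold with boundary, then $B$ is endo-collapsible and $\sd B$ is non-evasive, hence collapsible.
\end{mainthm}

\noindent In \cite{B} the collapsibility of $\sd B$ is obtained by dualizing a collapse and then refining each cellular step into simplicial ones. We just delete vertices, in the spirit of Welker's proof that subdivisions of collapsible complexes are non-evasive \cite{Welker}.

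\begin{mainthm}[Theorem \ref{thm:edge}]\label{m:knot}
If a $3$-ball $B$ has a spanning edge knotted as a sum of $2^r$ trefoils, then $\sd^r B$ is not endo-collapsible.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:cone}]\label{m:cone}
A manifold and its cone are either both endo-collapsible, or both not.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:hier}]\label{m:hier}
Among manifolds of dimension $d\ge2$ one has
\[
\text{shellable}\Rightarrow\text{constructible}\Rightarrow\text{endo-collapsible}\Rightarrow\text{locally constructible}\Rightarrow\text{simply connected},
\]
and endo-collapsible $\Rightarrow$ Cohen--Macaulay. No arrow can be reversed when $d\ge3$.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:chari}]\label{m:chari}
Given $d\ge3$ and $k\ge0$, some PL $d$-sphere carries no discrete Morse function with $k$ or fewer critical $(d-1)$-faces.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:count}]\label{m:count}
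Let $d\ge2$, $m\ge 0$ and $n=(d-1)N+2$. Up to isomorphism, at most
\[(ed)^N\,(d+1)^n\,(d!\,n^2)^m\]
simplicial $d$-manifolds with $N$ facets carry a boundary-critical Morse function with $m$ or fewer critical interior $(d-1)$-faces.
\end{mainthm}

Main Theorems \ref{m:knot}, \ref{m:chari} and \ref{m:count} follow from a single remark on the dual graph (\textbf{Lemma~\ref{lem:hinge}}). This remark distils the correspondence between collapses and local constructions found by Benedetti and Ziegler \cite{BZ}. The idea of bounding the rank of a knot group by means of a collapse is due to Lickorish \cite{Lick}, and counting via trees of simplices goes back to Durhuus and Jonsson \cite{DJ}. The counts in \cite{DJ,BZ,B} sort the gluings into rounds and sum over the sizes of the rounds. We write one letter on each boundary face of the tree instead. This also lowers the growth rate from $ed\,2^{d(d-1)}$ in \cite{B} to $ed\,(d+1)^{d-1}$.

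The arguments for Main Theorem \ref{m:cone} and for the first half of Main Theorem \ref{m:constr} are Benedetti's own, restated in terms of lists. As in \cite{B}, two of the examples for Main Theorem \ref{m:hier} are quoted from the literature. No result of \cite{B} is used in any proof.

\section{Background}

\subsection{Complexes and manifolds}
A \emph{complex} is a finite regular CW complex whose closed cells are combinatorially convex polytopes, any two of them being disjoint or meeting in a common face. This includes all polytopal complexes. Faces are non-empty. The faces strictly containing a face $\sigma$ form the face poset of a complex, denoted by $\link\sigma$. The barycentric subdivision $\sd C$ has the faces of $C$ as vertices, and the chains of faces as simplices.

In a pure $d$-complex, we call the faces of dimension $d$, $d-1$ and $d-2$ \emph{facets}, \emph{walls} and \emph{hinges}. A \emph{pseudo-manifold} is a pure, strongly connected complex in which each wall lies in one or two facets. The walls lying in one facet generate the \emph{boundary}; faces not in the boundary are \emph{interior}. A \emph{$d$-manifold} is a complex homeomorphic to a compact connected topological $d$-manifold, with or without boundary. We regard one point as a $0$-ball and two points as a $0$-sphere, all their faces being interior.

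The \emph{dual graph} $\Gamma$ of a manifold $M$ has the facets as nodes and the interior walls as edges. We draw it in $\inte M$ by joining barycenters. We use the following standard fact \cite[Chapter~IV]{HW}.
\begin{compactitem}
\item[(S)] A closed subset of dimension at most $d-2$ cannot disconnect a connected topological $d$-manifold, compact or not.
\end{compactitem}
Applied to an open star, (S) shows that the facets containing a given face span a connected subgraph of $\Gamma$. For an interior hinge $\rho$ this subgraph is a cycle $C_\rho$, because each facet containing $\rho$ has exactly two walls containing $\rho$, both interior.

\subsection{Duality and recognition of spheres}
Write $H^*_c$ for cohomology with compact supports. The following results are needed only in Section~\ref{sec:ball}.
\begin{compactitem}
\item[(D)] \emph{Poincar\'e duality.} If $Y$ is an orientable topological $d$-manifold without boundary, compact or not, then $H_k(Y)\cong H_c^{d-k}(Y)$ \cite[Theorem~3.35]{Hatcher}. The same holds for non-orientable $Y$ if the cohomology is twisted by the orientation system \cite[V.9]{Bredon}.
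\item[(P)] \emph{The Poincar\'e conjecture.} For $n\ge2$, a closed simply connected topological $n$-manifold with the homology of $S^n$ is homeomorphic to $S^n$ \cite{Newman,Freedman,Perelman}.
\item[(B)] \emph{Brown's theorems.} The boundary of a manifold has a collar, so $\inte M\simeq M$. A bicollared $(d-1)$-sphere in $S^d$ bounds a ball on each side \cite{Brown}.
\end{compactitem}

\subsection{Discrete Morse functions as lists}
A \emph{Morse list} for a pseudo-manifold $M$ is an ordered partition $A_1,\dots,A_q$ of its interior faces such that:
\begin{compactenum}[(i)]
\item each \emph{step} $A_i$ is either a single face, called \emph{critical}, or a \emph{pair} $\sigma\subset\tau$ with $\dim\tau=\dim\sigma+1$;
\item every face containing a member of $A_i$ belongs to $A_1\cup\dots\cup A_i$.
\end{compactenum}
Thus $M$ is dismantled down to $\partial M$, and each pair is an elementary collapse. A boundary-critical discrete Morse function gives a Morse list with the same critical interior faces, and conversely. This is the usual description of Morse functions by linear extensions of the face poset \cite[Theorem~9.3]{Forman}, \cite{Chari}, \cite[Theorem~11.2]{Kozlov}.

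Since an interior wall lies in two facets, $A_1$ is always a critical facet. Since an edge has two vertices, $A_q$ is a critical vertex when $M$ is closed. We call a list \emph{perfect} if it has no critical faces besides these forced ones. So $M$ is endo-collapsible exactly when it has a perfect list.

\section{Main results}

\subsection{Ball Theorem and relative Morse inequalities}\label{sec:ball}
In this section we show that pairs are invisible to cohomology with compact supports. The Ball Theorem (\textbf{Theorem~\ref{thm:ball}}) follows at once.

Fix a Morse list for a $d$-manifold $M$, and a covering $X\to\inte M$. Let $X_i\subset X$ be the preimage of the union of the relative interiors of the faces in $A_1\cup\dots\cup A_i$. By (ii), the sets $X_1\subset\dots\subset X_q=X$ are open.

\begin{lemma}\label{lem:half}
If $A_i$ is a pair, then $H_c^*(X_{i-1})\cong H^*_c(X_i)$, for any local coefficients on $X$.
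\end{lemma}

\begin{proof}
An open polytope together with one of its open facets is homeomorphic to a half-space $\mathbb R^k\times[0,\infty)$. So $X_i-X_{i-1}$ covers a half-space. It is therefore a disjoint union of half-spaces, on each of which the coefficients are constant. The one-point compactification of a half-space is a ball, so $H^*_c(X_i-X_{i-1})=0$. Now use the exact sequence
\begin{equation}\label{eq:les}
\cdots\longrightarrow H^j_c(X_{i-1})\longrightarrow H^j_c(X_i)\longrightarrow H^j_c(X_i-X_{i-1})\longrightarrow\cdots
\end{equation}
of an open set and its closed complement.
\end{proof}

\begin{thm}[Ball Theorem]\label{thm:ball}
An endo-collapsible $d$-manifold $M$ with $\partial M\ne\emptyset$ is a ball.
\end{thm}

\begin{proof}
Take a perfect list, with $A_1=\{\Delta\}$. Let $X$ be the universal cover of $\inte M$; it is orientable. By (D) and Lemma~\ref{lem:half}, with integer coefficients,
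\begin{equation}\label{eq:main}
H_k(X)\;\cong\;H_c^{d-k}(X)\;\cong\;H_c^{d-k}(X_1)\;\cong\;H_k(X_1).
\end{equation}
Now $X$ is connected, while $X_1$ is a disjoint union of open $d$-cells, one for each sheet. So the case $k=0$ says that there is only one sheet, and the cases $k>0$ say that $X$ is acyclic. Hence $M$ is contractible. If $d\le2$ we are done.

Let $d\ge3$. The contractible space $M$ arises from $M-\Delta$ by attaching one $d$-cell, so $M-\Delta$ is simply connected and has the homology of $S^{d-1}$. The same is true of $\partial M$, onto which $M-\Delta$ collapses. By (P), $\partial M$ is a sphere. Capping it off with a ball gives a closed manifold homotopy equivalent to $S^d$, which is a sphere by (P). By (B), $M$ is a ball.
\end{proof}

In the closed case $M-\Delta$ is collapsible, so $M\simeq S^d$ and (P) gives Forman's Sphere Theorem.

\begin{corollary}[Relative Morse inequalities]
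If a Morse list for a $d$-manifold $M$ has $c_k$ critical $k$-faces, then $\dim H_{d-k}(M;\mathbb F)\le c_k$ for every field $\mathbb F$.
\end{corollary}

\begin{proof}
Take $X=\inte M$, with $\mathbb F$ twisted by the orientation system. A pair leaves $H_c^k(X_i)$ unchanged. By (\ref{eq:les}), a critical face raises its dimension by at most one, and can raise it only if it is a $k$-face. Conclude by (D).
\end{proof}

\subsection{Fundamental groups via the dual graph}
In this section we bound the number of generators of the fundamental group of a complement (\textbf{Theorem~\ref{thm:gen}}). Compare \cite[Theorem~2.19]{BZ} and \cite[Theorem~3.15]{B}, which use dual cells.

Let $M$ be a $d$-manifold with $N$ facets, $d\ge2$. Fix a Morse list with at most $m$ critical walls. Let $\rho_1\subset\sigma_1,\ \dots,\ \rho_s\subset\sigma_s$ be its hinge--wall pairs, in order. Let $\Gamma_j$ be the dual graph without the edges $\sigma_{j+1},\dots,\sigma_s$.

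\begin{lemma}\label{lem:hinge}
With the notation above:
\begin{compactenum}[\rm(a)]
\item the cycle $C_{\rho_j}$ passes through $\sigma_j$ and lies in $\Gamma_j$;
\item the graph $\Gamma_0$ consists of a spanning tree of $\Gamma$ and at most $m$ further edges.
\end{compactenum}
\end{lemma}

\begin{proof}
By (ii), no wall containing $\rho_j$ is listed after $\sigma_j$. This is (a). Hence $\Gamma_{j-1}$ arises from $\Gamma_j$ by deleting an edge of a cycle, so $\Gamma_0$ is connected. Its edges are the critical walls and the walls paired with facets. There are at most $N-1$ of the latter, because $A_1$ is a critical facet.
\end{proof}

\begin{thm}\label{thm:gen}
Let $L$ be a subcomplex of $M$ of dimension at most $d-2$, possibly empty, containing $\ell$ interior hinges of $M$. Then $\pi_1(\inte M-|L|)$ can be generated by $m+\ell$ elements.
\end{thm}

\begin{proof}
The space $U=\inte M-|L|$ is connected by (S), and contains $\Gamma$. From its universal cover remove all points lying over the $(d-2)$-skeleton. What remains consists of lifted open facets and walls, and is connected by (S). So the preimage of $\Gamma$ is connected, which means that $\pi_1(\Gamma)\to\pi_1(U)$ is onto.

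By Lemma~\ref{lem:hinge}, $\pi_1(\Gamma)$ is generated by at most $m$ loops in $\Gamma_0$, together with the cycles $C_{\rho_1},\dots,C_{\rho_s}$, each joined to the base point within $\Gamma_0$. If $\rho_j\notin L$, the open star of $\rho_j$ is a contractible subset of $U$ containing $C_{\rho_j}$. So at most $\ell$ of these cycles are non-trivial in $U$.
\end{proof}

\subsection{Counting manifolds}
In this section we use Lemma~\ref{lem:hinge} to describe a simplicial manifold by a short code.

\begin{thm}\label{thm:count}
Let $d\ge2$, $m\ge0$ and $n=(d-1)N+2$. Up to isomorphism, at most $(ed)^N(d+1)^n(d!\,n^2)^m$ simplicial $d$-manifolds with $N$ facets have a Morse list with at most $m$ critical walls.
\end{thm}

\begin{proof}
Since the facets containing any given face span a connected subgraph of $\Gamma$, the manifold $M$ is obtained from $N$ disjoint simplices by performing one gluing for each edge of $\Gamma$. Perform only those in a spanning tree $T$ of $\Gamma_0$. The result is a tree of simplices $P$ with $n$ boundary walls, which we call \emph{sides}. Each edge of $\Gamma$ outside $T$ corresponds to two sides. We record three pieces of data.
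\begin{compactenum}[(1)]
\item \emph{The complex $P$, with a labeling.} Order the vertices of one facet and explore $T$ breadth-first from there. Each new facet inherits the order of its parent, the new vertex replacing the lost one. We inspect $dN+1$ walls and record which $N-1$ of them lead to a new facet. The number of possible records is at most
\[\binom{dN+1}{N-1}\le d^{N-1}\Bigl(1+\frac1d\Bigr)^{dN+1}\le(ed)^N.\]
\item \emph{The gluings for the at most $m$ edges of $\Gamma_0$ outside $T$.} Each is given by two sides and a bijection of their vertices. There are at most $\bigl(1+d!\binom n2\bigr)^m\le(d!\,n^2)^m$ possibilities.
\item \emph{Marks.} On both sides corresponding to $\sigma_j$ we mark the hinge $\rho_j$, without recording $j$. All other sides stay blank. A side has $d$ hinges, so there are at most $(d+1)^n$ possibilities.
\end{compactenum}
We claim that these data determine $M$. Start from $P$, perform the gluings (2), and repeat the following move as long as possible.
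\begin{quote}
Choose an unglued marked side $a$. Starting in its facet and moving away from $a$, walk around the marked hinge, crossing walls that are already glued, up to the first unglued side $b$. If the mark of $b$ is the hinge being walked around, glue $a$ to $b$ by the unique simplicial map fixing that hinge pointwise.
\end{quote}
Each move is a gluing of $M$. Indeed, suppose this holds for the previous moves, and let $a$ come from $\sigma_j$. Then the walk follows $C_{\rho_j}$, and stops at the other side of $\sigma_j$ at the latest. The hinges $\rho_1,\dots,\rho_s$ are distinct, so only the two sides of $\sigma_j$ are marked with $\rho_j$.

Conversely, suppose some gluings are missing, and let $j$ be least with $\sigma_j$ unglued. By Lemma~\ref{lem:hinge}(a) all other walls of $C_{\rho_j}$ are glued, so the move applies to $\sigma_j$. Hence the process ends with $M$.
\end{proof}

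\section{Applications to combinatorial topology}

\subsection{Cones and constructible manifolds}
In this section we build perfect lists (\textbf{Theorems~\ref{thm:cone}} and \textbf{\ref{thm:constr}}) and then read them backwards (\textbf{Theorem~\ref{thm:sd}}).

\begin{thm}\label{thm:cone}
For a manifold $M$, the cone $v*M$ has a perfect list if and only if $M$ has one.
\end{thm}

\begin{proof}
We may assume $\dim M\ge1$. If $\partial M\neq\emptyset$, the map $\sigma\mapsto v*\sigma$ is an isomorphism between the posets of interior faces. If $\partial M=\emptyset$, the cone has one more interior face, namely $v$, which lies below all the others. Perfect lists for $M$ ending with $\{x\}$ then correspond to perfect lists for $v*M$ ending with $\{v,\,v*x\}$.
\end{proof}

A pure $d$-complex is \emph{constructible} if $d=0$, or it has one facet, or it is the union of two constructible $d$-complexes meeting in a constructible $(d-1)$-complex. Taking links and taking cones commute with unions and intersections, so by induction both preserve constructibility. By a classical result of Zeeman, a constructible pseudo-manifold is a PL ball or sphere \cite[\S11]{Bjorner}. In such a complex, boundary faces therefore have constructible balls as links, and interior faces other than facets have constructible spheres as links.

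\begin{thm}\label{thm:constr}
A constructible pseudo-manifold $M$ has a perfect list starting with any prescribed facet $\Delta$. If $M$ is a sphere, it also has one ending with any prescribed vertex $v$.
\end{thm}

\begin{proof}
We use induction on the dimension and on the number of facets; dimension zero and single facets are trivial. Write $M=M_1\cup M_2$ as in the definition, with $\Delta\in M_1$, and put $D=M_1\cap M_2$. Each facet of $D$ lies in exactly one facet of each $M_i$. So the $M_i$ are balls, and $D$ is either a ball in both boundaries or equal to both. In either case the interior faces of $M$ are those of $M_1$, those of $M_2$ and those of $D$.

Choose a facet $\delta$ of $D$, and let $\Delta'$ be the facet of $M_2$ containing it. Take perfect lists for $M_1$, $M_2$, $D$ starting with $\Delta$, $\Delta'$, $\delta$, and concatenate them in this order. This is a Morse list for $M$. The only faces strictly containing $\delta$ are $\Delta'$ and a facet of $M_1$, so we may move $\delta$ forward and pair it with $\Delta'$. The list is now perfect.

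For the second claim, let $M$ be a sphere of positive dimension. The edges paired with vertices form a spanning tree: Read from the end, each such pair joins a new vertex to one already seen. Erase all steps containing a vertex, and append a collapse of this tree onto $v$, followed by $\{v\}$.
\end{proof}

\begin{remark}\label{rem:minus}
Let $\delta$ be a boundary wall of a ball $B$, lying in the facet $\Delta$. Adding $\delta$ to the first step turns a perfect list starting with $\Delta$ into a collapse of $B$ onto $\partial B-\delta$. So a constructible ball collapses onto $\partial B-\delta$ for every $\delta$. Conversely, omitting $\delta$ from such a collapse leaves a perfect list.
\end{remark}

A simplicial complex is \emph{non-evasive} if it is a point, or if it has a vertex whose link and deletion are both non-evasive. Cones are non-evasive, and non-evasive complexes are collapsible \cite{KSS,Welker}.

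\begin{thm}\label{thm:sd}
If $M$ is a constructible ball, then $\sd M$ is non-evasive. If $M$ is a constructible sphere and $v$ is a vertex of $M$, then the deletion of $v$ from $\sd M$ is non-evasive.
\end{thm}

\begin{proof}
We prove both claims by induction on the dimension, the case of dimension zero being clear. It suffices to reach a point by deleting, one at a time, vertices with non-evasive link. Take a perfect list for $M$, ending with $v$ in the sphere case.

If $M$ is a ball, first delete the boundary faces in order of increasing dimension. When we reach $\sigma$, all faces below it are gone and all faces above it are present. So its link is $\sd\link\sigma$, which is non-evasive by induction.

In both cases we are left with the critical facet and the pairs. We treat the pairs from last to first. When we reach $A_i=\{\sigma\subset\tau\}$, the remaining faces are $A_1\cup\dots\cup A_i$. By (ii), they include all faces containing $\sigma$, and no proper face of $\tau$ other than $\sigma$. So the link of $\tau$ is a cone with apex $\sigma$, and we delete $\tau$. The link of $\sigma$ is then $\sd\link\sigma$ with the vertex $\tau$ deleted. Since $\tau$ is a vertex of the constructible sphere $\link\sigma$, this is non-evasive by induction, and we delete $\sigma$. In the end only the critical facet survives.
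\end{proof}

\subsection{Knots and critical walls}
In this section we apply Theorem~\ref{thm:gen} to knot complements (\textbf{Theorems~\ref{thm:edge}} and \textbf{\ref{thm:chari}}).

A \emph{spanning edge} of a $3$-ball $B$ is an interior edge $L$ with both ends on $\partial B$. A boundary path closes it up to a knot, whose group is $\pi_1(\inte B-|L|)$. Every tame knot arises in this way, by Furch's construction: Drill a knotted tunnel through a finely triangulated ball, and stop one edge short of the exit. Coning off the boundary then gives a simplicial PL $3$-sphere in which the knot has three edges \cite{Lick,HZ}.

The next lemma is due to Goodrick \cite{Goodrick}. We prove it with Fox's $3$-colorings.

\begin{lemma}\label{lem:trefoil}
The group of a sum of $t$ trefoils needs at least $t+1$ generators.
\end{lemma}

\begin{proof}
The group is $\langle x,y_1,\dots,y_t\mid xy_ix=y_ixy_i\rangle$. Any two transpositions in the symmetric group $S_3$, equal or not, satisfy this relation. So there are $3^{t+1}$ homomorphisms to $S_3$ with one and the same sign character. A group with $g$ generators has at most $3^g$ homomorphisms with a given sign character.
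\end{proof}

\begin{thm}\label{thm:edge}
Let $B$ be a $3$-ball with a spanning edge of knot type $K$. If $K$ is non-trivial, then $B$ is not endo-collapsible. If $K$ is a sum of $2^r$ trefoils, then neither is $\sd^rB$.
\end{thm}

\begin{proof}
In $\sd^rB$ the edge becomes a path $L$ with $2^r$ edges. If $\sd^rB$ has a perfect list, Theorem~\ref{thm:gen} with $m=0$ shows that the group of $K$ is generated by $2^r$ elements. For $r=0$ the group is cyclic, so $K$ is trivial by the unknotting theorem \cite[4.B]{Rolfsen}. For a sum of $2^r$ trefoils, we contradict Lemma~\ref{lem:trefoil}.
\end{proof}

By Remark~\ref{rem:minus}, a knotted spanning edge thus rules out any collapse of $B$ onto $\partial B-\delta$.

\begin{thm}\label{thm:chari}
For $d\ge3$ and $k\ge0$, there is a PL $d$-sphere all of whose Morse lists have more than $k$ critical walls.
\end{thm}

\begin{proof}
Let $S$ be a simplicial PL $3$-sphere with a $3$-edge knot $K$ that is a sum of $t=k+3(d-2)$ trefoils. Let $Z$ be the boundary of a $(d-3)$-simplex, empty if $d=3$. The join $M=S*Z$ is a PL $d$-sphere. Its subcomplex $L=K*Z$ has dimension $d-2$ and contains $3(d-2)$ hinges. Moreover, $|M|-|L|$ deformation retracts onto $|S|-|K|$ along the join lines. If a list has $m$ critical walls, Theorem~\ref{thm:gen} and Lemma~\ref{lem:trefoil} give $m+3(d-2)\ge t+1$. So $m>k$.
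\end{proof}

To get balls with the same property, remove a facet $\Delta$ from the sphere built for $k+d+1$. A list for the ball extends to the sphere by making $\Delta$ and all its faces critical, and this adds only $d+1$ critical walls.

\subsection{The hierarchy}
We close by comparing the properties met so far (\textbf{Theorem~\ref{thm:hier}}).

A manifold is \emph{locally constructible} (LC) if it arises from a tree of $d$-polytopes by successive gluings of two boundary walls that already share a hinge \cite{DJ,BZ}. The two copies of a wall $\sigma$ share a hinge $\rho$ exactly when they are joined by earlier gluings around $\rho$, that is, when $\sigma$ is the last missing edge of $C_\rho$. So LC means precisely that statements (a) and (b) of Lemma~\ref{lem:hinge} hold with $m=0$, for some sequence of distinct walls $\sigma_j$ and interior hinges $\rho_j$. By (a), these hinges are automatically distinct.

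The proofs of Theorems~\ref{thm:gen} and~\ref{thm:count} use nothing else about the list, so both apply to LC manifolds with $m=0$. For example, for large $N$ there are fewer than $131^N$ simplicial LC $3$-spheres with $N$ facets; the bound in \cite{BZ} is $216^N$.

\begin{thm}\label{thm:hier}
The implications of Main Theorem~\ref{m:hier} hold for $d\ge2$, and are strict for $d\ge3$.
\end{thm}

\begin{proof}
A shelling is a construction that adds one facet at a time. Constructible manifolds are endo-collapsible by Theorem~\ref{thm:constr}. Endo-collapsible manifolds are LC by Lemma~\ref{lem:hinge}. They are balls or spheres by Section~\ref{sec:ball}, hence Cohen--Macaulay \cite[\S11]{Bjorner}. LC manifolds are simply connected by Theorem~\ref{thm:gen} with $L=\emptyset$.

Now let $d\ge3$. The spheres built in Theorem~\ref{thm:chari} are simply connected and Cohen--Macaulay. By the same proof they are not LC, and so not endo-collapsible.

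Next, let $M$ be the product of a segment with the boundary of a $d$-simplex. Its dual graph is complete, and every triangle in it is a cycle $C_\rho$. Taking a star as spanning tree shows that $M$ is LC. Since $M$ has boundary and is not a ball, it is not endo-collapsible.

Finally, Rudin's simplicial $3$-ball is constructible but not shellable \cite{Rudin,PB} (for a sphere, see \cite{BM}), and some simplicial $3$-spheres are endo-collapsible but not constructible \cite[Theorem~2.1 and Corollary~2.11]{BZ}. Iterated cones give examples in all higher dimensions. Indeed, coning preserves constructibility and endo-collapsibility, while shellability and constructibility pass from a simplicial cone to the link of its apex.
\end{proof}

\end{document}
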